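# Clifford's theorem for surfaces by exchanging two points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of both of Hao Sun's Clifford theorems for surfaces, including all equality cases. The first rests on exchanging two general points between a divisor and its residual. The second follows from a single chain of inequalities. The first classification also becomes sharper: its plane quintic case never occurs, and its trigonal case occurs only in genus 4.

## 1. Statements and previous work

Let $X$ be a smooth connected complex projective surface, with canonical divisor $K$, geometric genus $p_g$, irregularity $q$, and $\chi=\chi(\mathcal O_X)$. A divisor $L$ is *special* if it is effective and $h^0(K-L)>0$. We write $\varphi_L$ for the map defined by $|L|$.

**Theorem A.** *If $L$ is special, then*
$$h^1(L)\le q+\tfrac12L(K-L).\tag{1}$$
*If equality holds, one of the following occurs.*

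1. *$L$ contains a member of the movable part of $|K|$, or $L$ is contained in the fixed part of $|K|$.*
2. *$|K|$ is composed of a rational pencil, and the movable part of $|L|$ is a sum of fibres of this pencil.*
3. *$|K|$ is composed of an elliptic fibration $f:X\to C$ with $g(C)\ge2$. The movable parts of $|L|$ and $|K-L|$ are $f^*A$ and $f^*B$ for line bundles $A,B$ on $C$, and either*
   - *(a) $C$ is hyperelliptic, $0\le\chi\le2$, and both $A$ and $B$ are multiples of the $g^1_2$; or*
   - *(b) $C$ is trigonal, $\chi=0$, $q=g(C)=4$, and $A=B$ is a $g^1_3$.*

   *In particular, $C$ has Clifford index less than $2$.*

**Theorem B.** *Let $X$ be minimal of general type, and let $L\not\sim K$ be special. Then $h^0(L)\le KL/2+1$. If equality holds, one of the following occurs.*

1. *$h^0(L)=1$ and $L$ is a sum of $(-2)$-curves.*
2. *The movable part of $|L|$ has no base points, and $\varphi_L$ maps $X$ onto a curve isomorphic to $\mathbf P^1$, with general fibre a smooth irreducible curve of genus $2$.*
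3. *The movable part of $|L|$ has no base points, and $\varphi_L$ is generically $2$ to $1$ onto a surface of minimal degree in $\mathbf P^{h^0(L)-1}$.*

### Previous proofs

Apart from the refinements below, these are the two main theorems of Sun [S]. His are the only earlier proofs I know.

For the first theorem, Sun proves an inequality for restricted linear systems and uses it to exclude a two-dimensional image. He then invokes the classification of surfaces, Xiao's theorem on canonical pencils [X], and the classification of linear series of Clifford index at most one.

For the second, he proves two preliminary bounds, using the degree bound for non-ruled surfaces and a Castelnuovo inequality. He then treats the values $h^0(L)=KL/2+2$, $KL/2+3/2$ and $KL/2+1$ in turn, by case analysis.

### What is new

The proofs below use none of those auxiliary results or classifications. Beyond textbook facts, the only input is Fujita's semipositivity theorem, stated in §3. It already underlies Xiao's theorem, and it is not needed for Theorem B.

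Case 3 of Theorem A is also stronger than in [S] in three ways:

- Sun allows a further case, with $C$ a plane quintic. It does not occur.
- In (a) and (b) he describes only one of $A$ and $B$. We determine both.
- In the trigonal case we obtain $g(C)=4$. Section 5 shows that this case occurs.

### Credit for ideas

The inequality in §2 is Hopf's lemma. Its equality case is known as the linear Vosper theorem [BSZ]; see also [BCZ] for an approach by valuations. We prove it directly. I have not found our exchange argument elsewhere, though it is related to the general position proof of Clifford's theorem in [ACGH, III.1].

The use of Fujita's theorem for canonical pencils follows [X]. Section 4 combines the classical proof of Noether's inequality with the 2-connectedness of canonical divisors [B]. We reprove the case of 2-connectedness that we need.

## 2. The exchange argument

For a linear pencil $P$, put
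$$kP=\{P_1+\dots+P_k: P_i\in P\}.$$
Since binary forms split into linear factors, $kP$ is the linear system of forms of degree $k$ in two sections spanning $P$. It has dimension $k$.

**Lemma.** *Let $|L|$ and $|L'|$ be nonempty linear systems of dimensions $r$ and $s$ on a smooth connected complex projective variety $V$. Then $\dim|L+L'|\ge r+s$. If equality holds and $r,s\ge1$, there are a linear pencil $P$ without fixed components and effective divisors $Z,Z'$ such that*
$$|L|=Z+rP,\qquad |L'|=Z'+sP,\qquad |L+L'|=Z+Z'+(r+s)P.$$

*Proof.* A linear system of dimension $k$ has exactly one member through $k$ general points, and none through $k+1$. Let $D(x_1,\dots,x_r)\in|L|$ and $D'(y_1,\dots,y_s)\in|L'|$ be the members through the indicated general points. Their sum passes through $r+s$ general points, which proves the inequality.

Suppose that equality holds and $r,s\geq1$. The sum is then the *only* member of $|L+L'|$ through these points, so exchanging $x_1$ and $y_1$ does not change it. Thus, for general $(x,y,\mathbf u,\mathbf v)\in V\times V\times V^{r-1}\times V^{s-1}$,
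$$D(x,\mathbf u)-D(y,\mathbf u)=D'(x,\mathbf v)-D'(y,\mathbf v).\tag{2}$$
The left side does not involve $\mathbf v$, and the right side does not involve $\mathbf u$. So their common value depends only on $x$ and $y$.

To compute it, fix one general $\mathbf v$. The members of $|L'|$ through $\mathbf v$ form a pencil. Let $P$ be its movable part, and let $P_x$ be the member of $P$ through $x$. The common value in (2) is then $P_x-P_y$.

Consequently the divisor
$$Z=D(x_1,\dots,x_r)-P_{x_1}-\dots-P_{x_r}$$
is independent of the general point $x_1$. By symmetry it is independent of every $x_i$. It is effective, because a general $P_x$ has no component in common with $Z$. Hence $Z+rP\subseteq|L|$, and the two systems are equal because both have dimension $r$.

The same argument gives $|L'|=Z'+sP$. Adding and comparing dimensions gives the last equality. ∎

**Remark.** The lemma contains Clifford's theorem for curves, which we use in the following form.

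> If $0\le\deg D<2g-2$ on a smooth curve of genus $g$, then $2h^0(D)\le\deg D+2$. If equality holds and $\deg D>0$, the curve is hyperelliptic and $|D|$ is a multiple of the $g^1_2$.

Indeed, if $h^0(D)$ or $h^1(D)$ vanishes, the inequality is strict by Riemann–Roch. Otherwise, apply the lemma to $D$ and its residual and use Riemann–Roch. In the equality case the base-point-free canonical system is $(g-1)P$, so $P$ has degree $2$.

## 3. Proof of Theorem A

We use two standard facts about a fibration $f:X\to C$ with connected fibres over a smooth projective curve of genus $b$. Put $E=f_*\omega_X$. This is a vector bundle whose rank is the genus $g$ of a general fibre.

- **Duality.** We have $R^1f_*\omega_X\cong\omega_C$. Hence the Leray spectral sequence gives $h^1(E)=q-b$.
- **Fujita's theorem** [F, (0.6)]. The bundle $E\otimes\omega_C^{-1}$ is nef. Equivalently, every quotient bundle of $E$ of rank $k$ has degree at least $k(2b-2)$; see [CD, Proposition 7].

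**Reduction to a pencil.** Put $r=\dim|L|$, $s=\dim|K-L|$ and $n=p_g-1$. Riemann–Roch and Serre duality give
$$q+\tfrac12L(K-L)-h^1(L)=n-r-s.$$
So the lemma proves (1). Assume from now on that $n=r+s$.

If $s=0$, then $|K|$ is $|L|$ plus a fixed divisor. If $r=0$, then $|K|=L+|K-L|$. These give case 1.

Otherwise $n\ge2$, and by the lemma the movable parts of $|L|$, $|K-L|$ and $|K|$ are $rP$, $sP$ and $nP$. Resolve the base points of $P$ and take the Stein factorization
$$\widetilde X\xrightarrow{\,f\,}C\xrightarrow{\,\pi\,}\mathbf P^1 .$$
If $b=g(C)$ is zero, we are in case 2.

Let $b\ge1$. Then $f$ contracts all rational curves, so we may take $\widetilde X=X$. Let $T$ be a fibre of $\pi$, of degree $d\ge2$. The three movable parts are the pullbacks of
$$A=rT,\qquad B=sT,\qquad nT.$$

**The fibres are elliptic.** Multiplication by the fixed part of $|K|$ gives an inclusion $\mathcal O_C(nT)\subseteq E$ that is bijective on global sections. In particular $g\ge1$ and $h^0(nT)=n+1$.

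Let $N\subseteq E$ be the saturation of $\mathcal O_C(nT)$. Since $N/\mathcal O_C(nT)$ is torsion, Riemann–Roch gives
$$h^1(N)\le h^1(nT)=b-n(d-1)\le b-2.\tag{3}$$
Since $H^0(N)=H^0(E)$, the space $H^0(E/N)$ injects into $H^1(N)$. Fujita's theorem and Riemann–Roch for $E/N$ now give
$$(g-1)(b-1)\le h^0(E/N)\le h^1(N)\le b-2 .$$
Hence $b\ge2$ and $g=1$, so $E=N$.

**The two cases.** Riemann–Roch for the line bundle $E$ reads $p_g-(q-b)=\deg E+1-b$. Thus $\chi=\deg E-(2b-2)$, and $\chi\ge0$ by Fujita's theorem.

Inequality (3) says that $q-b\le b-n(d-1)$. Since $\chi=n+2-q$, this is the same as
$$n(d-2)+\chi+2(q-b)\le2.\tag{4}$$
All three summands are nonnegative, and $n\ge2$.

If $d=2$, then $T$ is the $g^1_2$ and $\chi\le2$. This is case 3(a).

If $d\ge3$, then (4) forces $d=3$, $n=2$, $\chi=0$ and $b=q=n+2-\chi=4$. Hence $r=s=1$ and $A=B=T$. This is case 3(b). ∎

## 4. Proof of Theorem B

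Here $K$ is nef and $K^2>0$. If $h^0(L)=1$, the inequality says $KL\ge0$. Equality means that every component of $L$ is orthogonal to $K$. Each is then a $(-2)$-curve, by the Hodge index theorem and adjunction.

Assume now that $r=h^0(L)-1\ge1$, and let $|M|$ be the movable part of $|L|$. Let $\sigma:Y\to X$ resolve its base points, with $Y=X$ if there are none. Let $H$ be a general member of the resulting base-point-free system.

By Bertini's theorem, $H$ is a disjoint union of smooth irreducible curves $H_1,\dots,H_k$, none of them exceptional. Put $\Gamma_i=\sigma(H_i)$. Then $\sum\Gamma_i\in|M|$ and
$$0\le HH_i=H_i^2\le\Gamma_i^2.$$
The last inequality is strict if $\Gamma_i$ contains a base point of $|M|$.

**Claim.** $K\Gamma_i\ge\Gamma_i^2+2$.

Since $L$ is special and $L\not\sim K$, we can write $K\sim\Gamma_i+R$ with $R$ effective and nonzero. The number $\Gamma_iR=K\Gamma_i-\Gamma_i^2$ is even by adjunction. It is nonnegative because $\Gamma_i$, being irreducible with $\Gamma_i^2\ge0$, is nef.

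Suppose it is zero. Then $R^2=KR\ge0$ and $\Gamma_i^2+R^2=K^2>0$. So $\Gamma_i$ and $R$ are orthogonal nonzero numerical classes with nonnegative squares, at least one of which is positive. This contradicts the Hodge index theorem and proves the claim.

**The inequality.** By the claim,
$$2g(H_i)-2-H_i^2=K_YH_i\ge K\Gamma_i>0,$$
so Clifford's theorem applies to $\mathcal O_{H_i}(H)$. Restricting sections of $\mathcal O_Y(H)$ to $H$ has one-dimensional kernel. Therefore
$$2r\ \le\ \sum_i2h^0(\mathcal O_{H_i}(H))\ \le\ \sum_i(H_i^2+2)\ \le\ \sum_i(\Gamma_i^2+2)\ \le\ \sum_iK\Gamma_i\ \le\ KL.\tag{5}$$
This is the required bound.

**Equality.** Suppose that $2r=KL$. Then every step of (5) is an equality, term by term. The third step shows that $|M|$ has no base points, so $Y=X$ and $H_i=\Gamma_i$. Let $W\subseteq\mathbf P^r$ be the image of $\varphi_L$.

*Suppose $W$ is a curve.* The $H_i$ lie in fibres, so $H_i^2=HH_i=0$. Then (5) gives $k=r$ and $KH_i=2$, so each $H_i$ has genus $2$.

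A general hyperplane meets $W$ in $\deg W\ge r$ points, and at least one of the $r$ curves $H_i$ lies over each point. Hence $\deg W=r$, and exactly one $H_i$ lies over each point. So $W$ is a rational normal curve, and the general fibre is smooth and irreducible of genus $2$. This is case 2.

*Suppose $W$ is a surface.* Then $H^2>0$, and $H$ is irreducible by Bertini's theorem. By the first step of (5), $|M|$ cuts out a complete linear series on $H$. By the second step and Clifford's theorem, this series is $(r-1)g^1_2$.

Thus $\varphi_L$ maps $H$ two-to-one onto a rational normal curve of degree $r-1$. Since $H$ is the preimage of a general hyperplane section of $W$, we get $\deg\varphi_L=2$ and $\deg W=r-1$. This is case 3. ∎

## 5. Both elliptic cases occur

These examples are not needed for the proofs.

**Case 3(a).** Take $X=C\times F$, with $C$ hyperelliptic of genus $b\ge3$ and $F$ elliptic. Let $L$ be the pullback of a divisor in the $g^1_2$. Then $r=1$, $s=b-2$ and $n=b-1$, so equality holds in (1).

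**Case 3(b).** Let $C\subset\mathbf P^1\times\mathbf P^1$ be the smooth curve of genus $4$ given by
$$y^3(x^3+1)=x^3-1.$$
Let $T$ and $T'$ be fibres of $x$ and $y$, so that $K_C\sim T+T'$. The two pencils are distinct, and they are complete by Clifford's inequality. Hence $T\not\sim T'$. The three zeros $p_1,p_2,p_3$ of $y$ satisfy $3p_j\sim T$ and $p_1+p_2+p_3\sim T'$. So $\eta=T-T'$ has order $3$.

Let $C'\to C$ be the étale $\mu_3$-cover defined by $\eta$. Let $\mu_3$ act faithfully on an elliptic curve $F$, fixing the origin. The diagonal action on $C'\times F$ is free, and we obtain an elliptic surface
$$f:X=(C'\times F)/\mu_3\longrightarrow C,\qquad K\sim f^*(K_C\pm\eta).$$
Inverting the action on $F$ changes the sign, so we may take $K\sim f^*(2T)$. Since $2T$ has degree $6$ and is not canonical, $p_g=3$. For $L=f^*T$ we have $r=s=1$ and $n=2$, so equality holds in (1).
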